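\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{mainprop}{Main Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\const{\mathrm{const}}

\begin{document}

\title{Non self-adjoint transfer matrices\\ and the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the semi-classical estimate of Disertori and Sodin for
approximately normal transfer operators with a complex-valued potential. The
Cauchy--Schwarz inequality in Fourier space bounds the operator by a positive
quadratic form, and this form is estimated by completing a square.

The proof does not require the potential to be analytic, and it yields the optimal
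order of the error term. The spectral gap and the decay of correlations in the
associated statistical mechanics model are deduced as consequences.
\end{abstract}

\section{Introduction}

The correlations in a chain of continuous spins are governed by the powers of an
integral operator. For the action
\begin{equation}\label{eq:action}
S(\phi) = \sum_j V(\phi_j) + W^2 \sum_j (\phi_j - \phi_{j+1})^2
\end{equation}
with real $V$, this transfer operator is self-adjoint. For large $W$ its top
eigenvalues are found by replacing $V$ with a quadratic potential; see the book of
Helffer \cite{H}.

For complex $V$ the eigenvalues alone no longer control the powers. Disertori and
Sodin \cite{DS} proposed to rotate the contour of integration until the quadratic
approximation becomes almost normal. Their main result states that the rotated
operator $K$ is then nearly block diagonal with respect to a Gaussian and its
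orthogonal complement, and gives a sharp bound on the norm of the second block. The
proof combines the exact singular values of the complex harmonic oscillator, a
partition of unity, and estimates on the kernel of $K^*K$ in three regimes. Two of
these estimates use a saddle point analysis, for which the potential has to be
analytic in a strip and to obey a growth condition there.

Other methods were later developed for the operators arising from random band
matrices. M.~and T.~Shcherbina \cite{SS1,SS2} do not rotate the contour. They expand
in Hermite functions, bound the resolvent of a finite block, and treat the high modes
by comparison with a real Gaussian operator. This locates the top eigenvalue of their
operator up to $O(W^{-3/2})$ and gives a gap of order $W^{-1}$. Disertori, Lohmann
and Sodin \cite{DLS} simplified the analysis of \cite{SS2} using supersymmetry, which
determines the top eigenvalue exactly. We are not aware of a second proof of the
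sharp norm bound of \cite{DS}.

\vspace{2mm}\noindent
Our goal is to prove this bound without localisation and without kernel asymptotics.
After rescaling, $K$ is a multiple of $m\, e^{\tau\, d^2/dx^2} m$, where $\tau$ is a
small complex number and $m(x) \approx e^{-\tau x^2/2}$. The proof rests on three
observations.
\begin{enumerate}
\item By the Cauchy--Schwarz inequality, $\tau$ can be replaced with $h = \Re \tau$.
This costs nothing to first order, because the kinetic and the potential term carry
the same phase.
\item The inequality $e^{hp^2} \geq 1 + hp^2$ reduces the resulting problem to a lower
bound on the Schr\"odinger form $h\|v'\|^2 + \int (1-|m|^2)|v|^2$.
\item On the whole line, $1 - |m|^2 \geq h x^2/(1+\eps|x|)^2$ with
$\eps = O(h^{1/2})$. For this potential, the first two levels are bounded from below
by completing a square.
\end{enumerate}

Each of these devices has classical antecedents. The first is a counterpart, for
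integral operators, of taking the real part of a rotated quadratic form; see e.g.\
\cite{AFHR} for complex Schr\"odinger operators. The second is a form of the
Birman--Schwinger principle \cite{Bi,Sc}. It gives a one-sided bound, in place of the
norm comparison with the Schr\"odinger semigroup used for real potentials
\cite{DIT,H}. The third adapts the standard proofs of the inequalities of Heisenberg
and Hardy. We also use the two-dimensional case of Ky Fan's maximum principle
\cite{Fan}. What we contribute is their combination; no result from these works is
assumed.

The estimate is stated in Section~\ref{s:result}, where we also derive its spectral
corollary. Section~\ref{s:prelim} contains the uncertainty inequality, and
Section~\ref{s:proof} completes the proof. In Section~\ref{s:applic} we recover the
theorem of \cite{DS} on the decay of correlations.

\section{Main result}\label{s:result}

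\subsection{Statement of the main technical result}

Fix $\zeta \in \mathbb{C}$ with $|\zeta| = 1$ and $\Re \zeta^2 > 0$. For large
$W>0$, consider the operator on $L_2(\R)$ with kernel
\begin{equation}\label{eq:K}
K(x,y) = \exp\left\{ -W^2\zeta^2 (x-y)^2 - \tfrac12 U(x) - \tfrac12 U(y) \right\}~.
\end{equation}
We assume that $U: \R \to \mathbb{C}$ is measurable, and that
\begin{enumerate}[U1)]
\item $U(x) = \frac12 U''(0) x^2 + O(|x|^3)$ as $x \to 0$;
\item $\zeta^2 U''(0) > 0$;
\item $\Re U(x) \geq c \min(1, x^2)$ for some $c>0$ and all $x \in \R$.
\end{enumerate}
Set
\[
\omega = \sqrt{\frac{|U''(0)|}{2}}~, \quad c_0 = \omega \,\Re \zeta^2~, \quad
\alpha = \omega W~, \quad \mu = \sqrt{\frac{\pi}{W^2\zeta^2 + \alpha}}~,
\]
and $g_\alpha(x) = (2\alpha/\pi)^{1/4} e^{-\alpha x^2}$. Square roots are principal.

\begin{mainprop}
Assume U1)--U3), and write
\[
\hat K = \mu^{-1} K = \begin{pmatrix} A & B \\ C & D \end{pmatrix}
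\]
with respect to $L_2(\R) = \mathbb{C} g_\alpha \oplus g_\alpha^\perp$. Then, as
$W \to \infty$,
\begin{align}
A &= 1 + O(W^{-3/2})~, \qquad \|B\|, \|C\| = O(W^{-3/2})~, \label{eq:ABC}\\
\|D\| &\leq 1 - \frac{c_0}{W} + O(W^{-3/2})~. \label{eq:D}
\end{align}
The implicit constants depend only on $\zeta$, $U''(0)$, and the constants in U1)
and U3).
\end{mainprop}

In \cite{DS} the errors are $O(W^{-1-\delta})$ for some $\delta > 0$. It is assumed
there, in addition, that $U$ is analytic in a strip $|\Im z| \leq c_1$ and satisfies
$|U'| \leq c_2 \max(1, \Re U)^\gamma$ in it. The proposition above contains that
statement with $\delta = 1/2$, including the uniformity of the constants. Indeed, the
extra condition forces $|U(z)| \leq 1$ for $|z| \leq \min(c_1, 1/c_2)$. Cauchy's
estimates then bound $|U''(0)|$ and the remainder in U1), while U3) gives
$|U''(0)|\, \Re\zeta^2 \geq 2c$.

\medskip
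Along with the scalar product $\langle u, w\rangle = \int u \bar w$, we use the
bilinear form $(u,w) = \int u w$. Since the kernel (\ref{eq:K}) is symmetric,
$(Ku, w) = (u, Kw)$.

\subsection{The main corollary}

\begin{cor}\label{cor}
Assume U1)--U3), and let $W$ be large. Then $K$ has a simple eigenvalue
$\lambda_0 = \mu(1 + O(W^{-3/2}))$, larger in absolute value than the rest of the
spectrum. The eigenfunction $u_0$ with $\|u_0\| = 1$ and
$\langle u_0, g_\alpha \rangle \geq 0$ satisfies
$\|u_0 - g_\alpha\| = O(W^{-1/2})$. The subspace
$\bar u_0^\perp = \{u : (u, u_0) = 0\}$ is invariant, and
\begin{equation}\label{eq:powers}
\|K^n u\| \leq |\lambda_0|^n \left(1 - \frac{c_0}{W} + O(W^{-3/2})\right)^n \|u\|~,
\qquad u \in \bar u_0^\perp~, \quad n \geq 0~.
\end{equation}
\end{cor}

\begin{proof}
As in \cite{DS,SS1}, we use the Schur complement. Denote the right-hand side of
(\ref{eq:D}) by $d$. In the disc $|z - A| \leq W^{-3/2}$ we have
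$|z| - d \geq c_0/(2W)$, hence
\[
w(z) = (z - D)^{-1} C g_\alpha \in g_\alpha^\perp
\]
has norm $O(W^{-1/2})$. The continuous map
$z \mapsto A + \langle Bw(z), g_\alpha\rangle = A + O(W^{-2})$ sends the disc into
itself, so it has a fixed point $z_0$. With $w = w(z_0)$ we get
$\hat K(g_\alpha + w) = z_0 (g_\alpha + w)$. Set $\lambda_0 = \mu z_0$ and
$u_0 = (g_\alpha + w)/\|g_\alpha + w\|$. These have the stated asymptotics, and
\begin{equation}\label{eq:u0u0}
(u_0, u_0) = 1 + O(W^{-1})~.
\end{equation}
Thus $L_2(\R)$ is the direct sum of $\mathbb{C}u_0$ and $\bar u_0^\perp$. The latter
is invariant because $K$ is symmetric.

If $u \in \bar u_0^\perp$ is a unit vector, then
$q = \langle u, g_\alpha\rangle = -(u,w)$ is $O(W^{-1/2})$. Since
$|A|^2 - d^2 = O(W^{-1})$, we obtain
\[
\|\hat K u\| \leq \sqrt{|A|^2 |q|^2 + d^2 (1 - |q|^2)} + \|B\| + \|C\|
= d + O(W^{-3/2})~.
\]
Iteration gives (\ref{eq:powers}), which also shows that $\lambda_0$ is simple and
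dominates the rest of the spectrum.
\end{proof}

\section{Preliminaries: a truncated harmonic oscillator}\label{s:prelim}

The two lowest levels of $-d^2/dx^2 + x^2$ are $1$ and $3$. We need lower bounds for
them when $x$ is replaced with the bounded function
\[
f(x) = \frac{x}{1 + \eps |x|}~, \qquad \eps > 0~.
\]

\begin{lemma}\label{l:unc}
Let $v \in C^1(\R)$ with $v, v' \in L_2(\R)$. Then
\[
\|v'\|^2 + \|f v\|^2 \geq (k - 8\eps) \|v\|^2
\]
holds with $k = 1$. If $v(0) = 0$, it holds with $k = 3$.
\end{lemma}

\begin{proof}
Write $k = 1 + 2j$, $j \in \{0,1\}$, and let $\varphi = f - j/x$. The function
$\varphi |v|^2$ tends to zero at $\pm\infty$, and also at the origin, since
$v = O(|x|)$ there when $j = 1$. Integration by parts and $j^2 = j$ give
\[
0 \leq \|v' + \varphi v\|^2 = \|v'\|^2 + \int (\varphi^2 - \varphi') |v|^2
= \|v'\|^2 + \int \Big(f^2 - f' - \frac{2jf}{x}\Big) |v|^2~.
\]
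We have $f/x = 1 - \eps|f|$ and $f' = (1 - \eps|f|)^2$, whence
\[
f' + \frac{2jf}{x} \geq k - 4\eps|f| \geq k - 2\eps - 2\eps f^2~.
\]
Therefore $(1 + 2\eps)(\|v'\|^2 + \|fv\|^2) \geq (k - 2\eps)\|v\|^2$. Finally,
$k - 2\eps \geq (1+2\eps)(k - 8\eps)$ for $k \leq 3$.
\end{proof}

\section{Proof of the Main Proposition}\label{s:proof}

We first rescale. Let
\[
\tau = \frac{\omega \bar\zeta^2}{2W}~, \qquad h = \Re \tau = \frac{c_0}{2W}~, \qquad
m(x) = \exp\left\{ -\tfrac12 U\big(x/\sqrt{2\alpha}\big) \right\}~,
\]
so that $\tau = O(h)$ and $|m| \leq 1$. Let $u \mapsto \hat u$ be the unitary Fourier
transform, and let $E$ be the Fourier multiplier $e^{-\tau p^2}$, that is, convolution
with $(4\pi\tau)^{-1/2} e^{-x^2/(4\tau)}$. The unitary dilation
$u \mapsto (2\alpha)^{-1/4} u(\cdot/\sqrt{2\alpha})$ takes $g_\alpha$ to
$g(x) = \pi^{-1/4} e^{-x^2/2}$. Since $W^2\zeta^2 = \alpha/(2\tau)$, it takes $\hat K$
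to
\begin{equation}\label{eq:L}
\sqrt{1 + 2\tau}\, L~, \qquad \text{where} \quad L = m E m~.
\end{equation}

The potential enters only through the following two inequalities, which hold for all
$x \in \R$:
\begin{align}
\big| m(x) - 1 + \tfrac{\tau}{2} x^2 \big| &\leq \const \cdot h^{3/2} |x|^3~,
\label{eq:m1}\\
1 - |m(x)|^2 &\geq h f(x)^2~, \qquad \text{with} \quad \eps = O(h^{1/2})~.
\label{eq:m2}
\end{align}
To verify them, put $y = x/\sqrt{2\alpha}$. By U2),
$\frac12 U''(0) y^2 = \tau x^2$ and $\omega c_0 y^2 = h x^2$. The function
$e^{-U(y)/2} - 1 + \frac14 U''(0) y^2$ is $O(|y|^3)$ near the origin by U1), and
elsewhere because $\Re U \geq 0$. This is (\ref{eq:m1}). Next,
\[
|y| \sqrt{\frac{\omega c_0}{1 - e^{-\Re U(y)}}}
\]
is $1 + O(|y|)$ near the origin by U1), and $O(|y|)$ elsewhere by U3). Hence it is at
most $1 + R|y|$ for some constant $R>0$. This is (\ref{eq:m2}) with
$\eps = R/\sqrt{2\alpha}$.

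\medskip
Now introduce the non-negative Hermitian form
\[
Q(u) = \int e^{-hp^2} \, |\widehat{mu}(p)|^2 \, dp~.
\]
By the Plancherel identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|(Lu, w)| = \left| \int e^{-\tau p^2}\, \widehat{mu}(p)\, \widehat{mw}(-p) \, dp \right|
\leq \sqrt{Q(u)\, Q(w)}~.
\end{equation}
We need two lemmata.

\begin{lemma}\label{l:quasi}
$\|Lg - (1 - \tau) g\| = O(h^{3/2})$.
\end{lemma}

\begin{lemma}\label{l:Q}
The bound
\[
Q(u) \leq \big(1 - kh + O(h^{3/2})\big) \|u\|^2
\]
holds with $k = 1$ for all $u \in L_2(\R)$, and with $k = 3$ for all $u$ in the kernel
of a certain linear functional.
\end{lemma}

\begin{proof}[Proof of the Main Proposition]
Lemma~\ref{l:quasi} and (\ref{eq:L}) give
$\|\hat K g_\alpha - g_\alpha\| = O(h^{3/2})$. As the kernel is symmetric and
$g_\alpha$ is real, $\hat K^* g_\alpha$ is the complex conjugate of
$\hat K g_\alpha$. This proves (\ref{eq:ABC}).

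Let $u \perp g$ be a unit vector. The plane spanned by $g$ and $u$ has an orthonormal
basis $e_1, e_2$ with $e_2$ in the kernel of the functional from Lemma~\ref{l:Q}. The
trace of $Q$ on this plane does not depend on the basis, therefore
\[
Q(g) + Q(u) = Q(e_1) + Q(e_2) \leq 2 - 4h + O(h^{3/2})~.
\]
On the other hand, (\ref{eq:CS}) and Lemma~\ref{l:quasi} yield
\[
Q(g) \geq |(Lg, g)| \geq 1 - h - O(h^{3/2})~.
\]
Hence $Q(u) \leq 1 - 3h + O(h^{3/2})$. The space $g^\perp$ is closed under complex
conjugation, so (\ref{eq:CS}) bounds $|\langle Lu, w\rangle| = |(Lu, \bar w)|$ by the
same quantity for all unit vectors $u, w \perp g$. Consequently,
\[
\|D\| \leq |1 + 2\tau|^{1/2} \big(1 - 3h + O(h^{3/2})\big) = 1 - 2h + O(h^{3/2})~,
\]
which is (\ref{eq:D}).
\end{proof}

It remains to prove the lemmata.

\begin{proof}[Proof of Lemma~\ref{l:quasi}]
Let $\psi$ be a fixed Schwartz function. From (\ref{eq:m1}) and the inequality
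$|e^{-z} - 1 + z| \leq |z|^2/2$, valid for $\Re z \geq 0$, we have, in $L_2$,
\[
m\psi = \psi - \tfrac{\tau}{2} x^2 \psi + O(h^{3/2})~, \qquad
E\psi = \psi + \tau \psi'' + O(h^2)~.
\]
Apply $m$, $E$ and $m$ to $g$ in turn, using these relations for
$\psi = g,\, x^2 g,\, g''$. The operators are contractions, so the errors do not grow,
and
\[
Lg = g - \tau (x^2 g - g'') + O(h^{3/2}) = (1 - \tau) g + O(h^{3/2})~. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Q}]
Define $v$ by $\hat v = e^{-hp^2}\, \widehat{mu}$. Then $v$ is smooth,
$v, v' \in L_2$, and $v(0)$ is a linear functional of $u$. Take $k = 1$ in general,
and $k = 3$ if $v(0) = 0$. We use, in this order, $e^{hp^2} \geq 1 + hp^2$, the bound
(\ref{eq:m2}), and Lemma~\ref{l:unc} together with $\|v\| \geq \|mv\|$. For $W$ so
large that $8\eps \leq 1$, this gives
\[
\begin{split}
Q(u) = \int e^{hp^2} |\hat v|^2 \, dp
&\geq \|v\|^2 + h \|v'\|^2 \\
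&\geq \|mv\|^2 + h \big( \|fv\|^2 + \|v'\|^2 \big) \\
&\geq (1 + kh - 8\eps h)\, \|mv\|^2~.
\end{split}
\]
Also, $Q(u) = \langle mu, v \rangle \leq \|u\| \, \|mv\|$. Combining the two
inequalities, we get
\[
(1 + kh - 8\eps h)\, Q(u)^2 \leq \|u\|^2\, Q(u)~,
\]
and the claim follows since $\eps = O(h^{1/2})$.
\end{proof}

\begin{rmk}
The exponent $3/2$ in the Main Proposition cannot be increased. For smooth $U$,
keeping one more term in the proof of Lemma~\ref{l:quasi} gives
\[
Lg = (1-\tau) g - \tfrac16 U'''(0) (2\alpha)^{-3/2} x^3 g + O(h^2)~.
\]
Since $x^3 g \perp g$, the norm of $C$ is exactly of order $W^{-3/2}$ whenever
$U'''(0) \neq 0$.
\end{rmk}

\section{Application to a complex statistical mechanics model}\label{s:applic}

We now turn to the model studied in \cite[Section 5]{DS}: the action
(\ref{eq:action}) with
\[
V(x) = a \log(1 + bx^2)~, \qquad a > 0~, \quad \Re b > 0~.
\]
The mean of a local observable $\mathcal{O}$ is defined by
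\begin{equation}\label{eq:mean}
\langle \mathcal{O} \rangle = \lim_{M, N \to \infty}
\frac{\int \mathcal{O}(\phi)\, e^{-S_{M,N}(\phi)} \, d\phi}
{\int e^{-S_{M,N}(\phi)} \, d\phi}~,
\end{equation}
where $S_{M,N}$ is the action on $\{-M, \dots, N\}$ with free boundary conditions.

Let $\zeta = \exp(-\frac{i}{4} \arg b)$, so that $\zeta^4 V''(0) > 0$. Let $\Gamma$ be
the set of $z \neq 0$ whose argument lies between $0$ and $\arg \zeta$, inclusive, and
let $\Sigma = \Gamma \cup \{0\} \cup (-\Gamma)$ be the closed double sector between
$\R$ and $\R\zeta$. We consider functions $F$ such that
\begin{enumerate}[F1)]
\item $F$ is continuous on $\Sigma$ and analytic in its interior;
\item $|F(z)| \leq \const\, (1 + |z|)^{r}$ on $\Sigma$ for some $r \geq 0$.
\end{enumerate}
This class contains the observables of \cite{DS}, whose growth exponent is required
to be less than $2a - 1$.

\begin{thm}\label{thm}
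Let $W$ be large enough in terms of $a$ and $b$. If $F$ and $G$ satisfy F1)--F2), then
the means below exist, and for all $n \geq 0$
\begin{multline*}
\big| \big\langle (F(\phi_0) - \langle F(\phi_0) \rangle)
(G(\phi_n) - \langle G(\phi_n) \rangle) \big\rangle \big| \\
\leq C_F C_G \left( 1 - \sqrt{\frac{|V''(0)|}{2}} \, \frac{\Re \zeta^2}{W}
+ O(W^{-3/2}) \right)^n~,
\end{multline*}
where $C_F$ and $C_G$ do not depend on $n$ or $W$.
\end{thm}

\begin{proof}
We follow the scheme of \cite{DS}, and include a verification that the denominator in
(\ref{eq:mean}) does not degenerate. Put $\rho(x) = 1 + |x|$. We shall use the
inequality
\begin{equation}\label{eq:peetre}
\rho(x)^s \leq \rho(y)^s \rho(x-y)^{|s|}~, \qquad s \in \R~.
\end{equation}
For $z \in \Sigma$ we have $\Re(bz^2) \geq |z|^2\, \Re b$, hence
\begin{equation}\label{eq:ReV}
\Re V(z) \geq a \log (1 + |z|^2\, \Re b)~.
\end{equation}
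In particular, $U(x) = V(\zeta x)$ satisfies U1)--U3), with $|U''(0)| = |V''(0)|$.

\vspace{2mm}\noindent
{\bf Rotation of the contour.}
Let $\Phi(\phi) = F(\phi_0) G(\phi_n) e^{-S_{M,N}(\phi)}$ and $\ell = M+N+1$, and let
$r$ be a growth exponent for both $F$ and $G$. By (\ref{eq:peetre}) and
(\ref{eq:ReV}), for $z$ in a compact subset of $\Gamma$ and $\phi \in \R^\ell$,
\[
|\Phi(z\phi)| \leq \const \cdot \rho(\phi_0)^{2r - 2a\ell}
\exp\Big\{ - c' \sum_j (\phi_j - \phi_{j+1})^2 \Big\}~,
\]
with constants independent of $z$ and $\phi$, and $c'>0$. The right-hand side is
integrable once $\ell$ is large. Thus $J(z) = z^\ell \int \Phi(z\phi)\, d\phi$ is
continuous on $\Gamma$ and analytic inside. By scaling, $J$ is constant on rays, so
$J(1) = J(\zeta)$. The same applies to the denominator.

Let $K$ be the operator (\ref{eq:K}), and let $\lambda_0, u_0$ be as in
Corollary~\ref{cor}. Set $T = \lambda_0^{-1} K$, $\beta = e^{-U/2}$,
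$F_\zeta(x) = F(\zeta x)$ and $G_\zeta(x) = G(\zeta x)$. After the rotation, the ratio
in (\ref{eq:mean}) for $\mathcal{O} = F(\phi_0) G(\phi_n)$ becomes
\begin{equation}\label{eq:ratio}
\frac{(T^n F_\zeta T^M \beta,\; G_\zeta T^{N-n} \beta)}{(T^M \beta,\; T^N \beta)}~.
\end{equation}

\vspace{2mm}\noindent
{\bf The infinite-volume limit.}
Write $\|u\|_{(s)} = \|\rho^s u\|$. We have $|\beta| \leq \const\, \rho^{-a}$ and
$|\lambda_0|^{-1} = O(W)$. By (\ref{eq:peetre}), the kernel of
$\rho^{s+2a} T \rho^{-s}$ is bounded in absolute value by
\[
\const \cdot W e^{-W^2 \Re\zeta^2 (x-y)^2} \rho(x-y)^{|s+a|}~.
\]
Young's inequality therefore gives, uniformly in $W$,
\begin{equation}\label{eq:gain}
\|Tu\|_{(s+2a)} \leq C_s \|u\|_{(s)}~, \qquad s \in \R~.
\end{equation}
Since $Tu_0 = u_0$, it follows that $\|u_0\|_{(s)} = O(1)$ for every $s$. Since
$\|\beta\|_{(-1)} \leq \sqrt2$, it also follows that $T^M \beta \in L_2$ for large $M$.
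Corollary~\ref{cor} and the identity $(T^M\beta, u_0) = (\beta, u_0)$ now imply
\[
T^M \beta \to \theta u_0 \quad (M \to \infty)~, \qquad
\theta = \frac{(\beta, u_0)}{(u_0, u_0)}~.
\]
The convergence holds in $L_2$, and hence, by (\ref{eq:gain}), in each of the norms
$\|\cdot\|_{(s)}$.

Let us check that $\theta \neq 0$. By H\"older's inequality and Corollary~\ref{cor},
\[
|(\beta, u_0 - g_\alpha)| \leq \sqrt2\, \|u_0 - g_\alpha\|_{(1)}
\leq \sqrt2\, \|u_0 - g_\alpha\|^{2/3} \|u_0 - g_\alpha\|_{(3)}^{1/3} = O(W^{-1/3})~.
\]
By dominated convergence, $(\beta, g_\alpha) = (1 + o(1)) (2\pi/\alpha)^{1/4}$, which
is of order $W^{-1/4}$. So $\theta \neq 0$ for large $W$. Passing to the limit in
(\ref{eq:ratio}), we obtain
\begin{equation}\label{eq:corr}
\langle F(\phi_0) G(\phi_n) \rangle
= \frac{(T^n F_\zeta u_0,\, G_\zeta u_0)}{(u_0, u_0)}~.
\end{equation}

\vspace{2mm}\noindent
{\bf Decay of correlations.}
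The norms $\|F_\zeta u_0\|$ and $\|G_\zeta u_0\|$ are bounded uniformly in $W$. Taking
$G = 1$ in (\ref{eq:corr}), we find that
$\langle F(\phi_0) \rangle = (F_\zeta u_0, u_0)/(u_0, u_0)$, which is $O(1)$ by
(\ref{eq:u0u0}). The same holds for $\langle G(\phi_n) \rangle$. We may therefore
subtract the means from $F$ and $G$ without affecting the uniform bounds. After that
$F_\zeta u_0 \in \bar u_0^\perp$, and the theorem follows from (\ref{eq:corr}),
(\ref{eq:u0u0}) and (\ref{eq:powers}).
\end{proof}

\end{document}
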